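\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=\normalfont(\roman*),leftmargin=2pc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\GG}{\mathscr{G}}
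\newcommand{\HH}{\mathscr{H}}
\newcommand{\II}{\mathscr{I}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\QQ}{\mathscr{Q}}
\newcommand{\TT}{\mathscr{T}}
\newcommand{\VV}{\mathscr{V}}
\newcommand{\WW}{\mathscr{W}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\rR}{\mathrm{R}}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{Connected components of Quot schemes and moduli of sheaves}
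\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove asymptotic forms of Hartshorne's connectedness theorem for Quot schemes and for moduli of sheaves, in characteristic zero.
The number of connected components of the moduli space of semistable sheaves of rank $r$ on $\PP^n$ is bounded in terms of $n$ and $r$ alone.
This space is connected as soon as its Hilbert polynomial satisfies Macaulay's inequalities with a bounded margin.
Both statements have counterparts for the Quot schemes of any homogeneous bundle on $\PP^n$.
On an arbitrary flag variety, we show that Hilbert schemes and Quot schemes of homogeneous bundles are connected when the lower-dimensional terms of the class are sufficiently large.
\end{abstract}
\maketitle

\section{Introduction}
Hilbert schemes of projective space can be reducible, nonreduced and arbitrarily singular \cite{Vakil}, and yet Hartshorne proved that they are always connected \cite{Har}.
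Pardue extended this to quotients of direct sums of line bundles \cite{Pardue}, while Reeves \cite{Reeves} and Ramkumar \cite{Ram} measured how far apart the irreducible components can be.
These results depend on the lexicographic point, and connectedness can fail when no such point is available.
Ramkumar found a rank-two bundle on $\PP^2$ with a disconnected Quot scheme, proved connectedness for the tangent bundle of $\PP^2$, and asked which Quot schemes of vector bundles on $\PP^n$ are connected \cite[Question~1.1]{Ram}.
Disconnected Hilbert schemes are known on Grassmannians, on $\PP^2\times\PP^1$ and on other flag varieties \cite{Seong,CidRuiz,Jeon}.

The same problem arises for moduli of semistable sheaves, where Hartshorne's theorem is the case of rank one.
On a surface, these spaces are irreducible for large $c_2$, by theorems of Gieseker--Li \cite{GiLi} and O'Grady \cite{OG}.
On $\PP^3$, the number of irreducible components is unbounded already in rank two \cite{Ein}, so connectedness is the natural substitute.
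The closest results in the literature concern rank two on $\PP^3$, with $c_2$ small or $c_3$ nearly maximal \cite{JMT,AJT,Schmidt,AJO,ABJR}.

We show that, in every rank and dimension, the failure of Hartshorne's theorem is limited in two ways.
The number of connected components is uniformly bounded, and disconnectedness is confined to polynomials near the boundary of Macaulay's region.

Throughout, $\kk$ is an algebraically closed field of characteristic zero.
A \textbf{Macaulay polynomial} is a polynomial
$$
p_\lambda(t)=\sum_{i}\binom{t+\lambda_i-i}{\lambda_i-1},
$$
where $\lambda$ is a possibly empty partition.
These are the Hilbert polynomials of closed subschemes of projective spaces.
The \textbf{multiplicity} of a polynomial of degree $d$ is $d!$ times its leading coefficient.
For $N\geq1$, we say that $p$ is \textbf{$N$-large} if $p(t-N)$ is a Macaulay polynomial of multiplicity at least $N$.

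\subsection{Quot schemes on projective space}
Our first theorem answers Ramkumar's question for all homogeneous bundles, up to a bounded margin in the Hilbert polynomial.

\begin{mainthm}\label{A}
Let $\EE$ be a torsion-free sheaf of rank $r$ on $\PP^n$ that is equivariant for a Borel subgroup of $\mathrm{PGL}_{n+1}$, for instance a homogeneous bundle.
There is an integer $N$ with the following properties.
\begin{enumerate}
\item For every $P$, the scheme $\Quot^P(\EE)$ has at most $N$ connected components.
\item Let $P=r'\binom{t+n}{n}+p$, where either $r'=0$ and $\deg p<n$, or $0<r'<r$ and $\deg p=n-1$.
If $p$ is $N$-large, then $\Quot^P(\EE)$ is nonempty and connected.
\end{enumerate}
\end{mainthm}

Without equivariance, both parts fail for a bundle of rank three on $\PP^3$ (Example~\ref{cubic}).

\subsection{Moduli of sheaves on projective space}
Let $M(P)$ denote the moduli space of Gieseker semistable torsion-free sheaves on $\PP^n$ with Hilbert polynomial $P$.
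No coprimality assumption is made in the next two theorems.

\begin{mainthm}\label{B}
For all $n\geq2$ and $r\geq1$, there is an integer $\nu(n,r)$ such that every moduli space $M(P)$ of sheaves of rank $r$ on $\PP^n$ has at most $\nu(n,r)$ connected components.
\end{mainthm}

\begin{mainthm}\label{C}
Let $n\geq2$, and let $P_0$ be the Hilbert polynomial of $\OO^{r-1}\oplus\OO(c_1)$ on $\PP^n$.
There is an integer $N$ such that $M(P_0-p)$ is nonempty and connected for every $N$-large polynomial $p$ of degree $n-2$.
\end{mainthm}

Here the multiplicity of $p$ is $c_2$.
In particular, if $r,c_1,c_3,\ldots,c_n$ are fixed and $c_2\gg0$, then the moduli space is nonempty and connected whenever its Hilbert polynomial is integer-valued (Corollary~\ref{chern}).
This is an analogue on $\PP^n$ of the theorem of Gieseker--Li and O'Grady.
The range in Theorem~\ref{C} is much wider, and differs from a necessary condition for nonemptiness only by bounded corrections (Remark~\ref{optimal}).

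\subsection{Flag varieties}
Let $X=G/P$ be a flag variety of dimension $n$.
The classes $[\OO_{X_w}]$ of the Schubert varieties form a basis of $K_0(X)$.
We write $\Quot^\alpha(\EE)$ and $M_X(\alpha)$ for the spaces of quotients and of semistable sheaves of class $\alpha\in K_0(X)$.
An \textbf{effective $d$-class} is a nonnegative integer combination of the $[\OO_{X_w}]$ with $\dim X_w=d$.
Given a nondecreasing function $\Phi:\mathbf N\to\mathbf N$, a class $\sum_{\dim X_w\leq d}b_w[\OO_{X_w}]$ is \textbf{$\Phi$-steep of dimension $d$} if
$$
b_w\geq\Phi\bigl(\max\{b_v:\dim X_w<\dim X_v\leq d\}\bigr)
$$
for each $w$ in the sum, an empty maximum being zero.
The only steep class of dimension $-1$ is $0$.

\begin{mainthm}\label{D}
Let $\EE$ be a nonzero torsion-free sheaf on $X$ that is equivariant for a maximal unipotent subgroup of $G$, for instance $\OO_X$ or a homogeneous bundle.
Let $z$ be an effective $d$-class with $\rk z<\rk\EE$.
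There is a function $\Phi$ such that $\Quot^{z+\beta}(\EE)$ is nonempty and connected for every $\Phi$-steep class $\beta$ of dimension $d-1$.
\end{mainthm}

\begin{mainthm}\label{E}
Suppose that $X$ has Picard number one and $n\geq2$.
Let $\EE$ be a stable sheaf whose rank and degree are coprime.
There is a function $\Phi$ such that $M_X([\EE]-\beta)$ is nonempty and connected for every $\Phi$-steep class $\beta$ of dimension $n-2$.
\end{mainthm}

\subsection{The method}
As in \cite{Har,Reeves,Pardue,KP,Ram}, we begin by passing to a Borel-fixed point.
An argument of G\'erard--Levelt \cite{GeLe} on regular singular connections shows that the reflexive hulls of Borel-fixed semistable sheaves form a bounded family, independently of $c_2$.
This allows us to treat Quot schemes and moduli of sheaves together.

We replace the lexicographic point by a \emph{frame}, which is a surjection from a fixed sheaf onto a line bundle on a linear space $\Pi$.
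Taking preimages of ideals maps a Hilbert scheme of $\Pi$ to our moduli space.
Sheaves of this shape occur in the classification of rank-two sheaves with maximal $c_3$ \cite{Schmidt}.
The main step, Theorem~\ref{structure}, shows that finitely many frames account for all connected components when the multiplicity is large.
Its proof combines distractions \cite{Har,BCR}, generic projection, and degenerations of graphs of homomorphisms.

\subsection{Questions}
We do not compute our constants, and we do not determine the number of components outside the ranges above.

\begin{question}
How does the optimal value of $\nu(n,r)$ grow? Does Theorem~\ref{B} hold in positive characteristic, where Frobenius pullbacks show that our boundedness result for hulls fails?
\end{question}

\begin{question}
What is the optimal growth of $\Phi$ in Theorem~\ref{D}?
\end{question}

\section{General constructions}
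This section contains a numerical lemma on Macaulay polynomials and the elementary deformations used in the rest of the paper.

\begin{notation}
Sheaves are coherent, and (semi)stability means Gieseker (semi)stability unless we write $\mu$-(semi)stability.
If $\dim\FF\leq d$, then $e_d(\FF)$ is $d!$ times the coefficient of $t^d$ in the Hilbert polynomial $P_\FF$.
We usually identify a point of a Quot scheme with its kernel.

We use the following facts on boundedness without comment \cite{Gro}, \cite[Sections~1.7 and~3.3]{HL}.
Kernels, images and cokernels of maps between members of bounded families are bounded, as are duals, direct summands and the terms of torsion filtrations.
So are the saturated subsheaves, with slope bounded below, of a bounded family of torsion-free sheaves.
The $\mu$-semistable sheaves with a given Hilbert polynomial are bounded.

Semistability is an open condition.
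Thus two semistable fibers of a flat family over an irreducible base lie in the same connected component of the moduli space.
\end{notation}

\begin{thm}[{Macaulay, Hartshorne \cite{Har}}]\label{MH}
A numerical polynomial $p$ of degree $d<n$ can be written uniquely as
\begin{equation}\label{macaulay}
p(t)=\sum_{j=0}^d\left[\binom{t+j}{j+1}-\binom{t+j-m_j}{j+1}\right],\qquad m_j\in\mathbf Z.
\end{equation}
The scheme $\Hilb^p(\PP^n)$ is nonempty if and only if $p$ is a Macaulay polynomial, if and only if $m_0\geq\cdots\geq m_d\geq0$.
In this case it is connected.
\end{thm}

Taking disjoint unions shows that a sum of Macaulay polynomials is Macaulay.
If $p$ is Macaulay, then so is $\Delta p=p(t)-p(t-1)$.
By induction on the degree, so is $p(t+1)=p(t)+\Delta p(t+1)$.

\begin{lemma}\label{perturb}
Let $q$ be a numerical polynomial of degree at most $d$, and let $N\geq1$.
There is an $N'$ such that $p+q$ is $N$-large of degree $d$ whenever $p$ is $N'$-large of degree $d$.
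\end{lemma}
\begin{proof}
The condition on the multiplicity is clear.
After replacing $t$ by $t-N$, it suffices to make $p+q$ Macaulay.
We use induction on $d$, the case $d=0$ being trivial.
Choose $a,b\geq0$ such that
$$
q+\sum_{i=1}^a\binom{t+i+d}{d}=b\binom{t+d}{d}+q',\qquad\deg q'<d.
$$
If $N'>a$, then $p(t-1)=p_\lambda(t+a)$ for a partition $\lambda$ whose first $a$ parts equal $d+1$.
Deleting these parts gives a partition $\lambda'$ with $p(t-1)=\sum_{i=1}^a\binom{t+i+d}{d}+p_{\lambda'}(t)$.
Hence
$$
p+q=p_{\lambda'}+b\binom{t+d}{d}+(\Delta p+q').
$$
Since $\Delta p$ is $N'$-large of degree $d-1$, the last term is Macaulay for $N'\gg0$.
\end{proof}

\begin{lemma}\label{graph}
Let $\KK,\NN$ be subsheaves of a sheaf $\GG$ on a projective scheme.
Put $\LL=\KK\cap\NN$, and let $\varphi:\KK/\LL\to\NN/\LL$ be a homomorphism.
Let $\KK_\varphi$ and $\KK'$ be the preimages in $\GG$ of the graph of $\varphi$ and of $\ker\varphi\oplus\im\varphi$, both taken inside $(\KK+\NN)/\LL=\KK/\LL\oplus\NN/\LL$.
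Then $\KK$ and $\KK'$ are joined in $\Quot(\GG)$ by a rational curve of subsheaves containing $\LL$.
\end{lemma}
\begin{proof}
The subsheaves $\KK_{u\varphi}$ form a flat family over $\mathbf A^1$ through $\KK$.
For $v=1/u$, the graph of $u\varphi$ is the kernel of the map $\KK/\LL\oplus\im\varphi\to\im\varphi$ given by $(a,b)\mapsto\varphi(a)-vb$.
This map is surjective for every $v$, and its kernel at $v=0$ is $\ker\varphi\oplus\im\varphi$.
\end{proof}

\begin{lemma}\label{hom}
Let $\sA$ be a torsion-free sheaf of rank one and degree at most $-k$ on a projective space $\Pi$.
Then $\dim\Hom(\sA,\sB)\geq h^0(\sB(k))$ for every sheaf $\sB$ on $\Pi$.
\end{lemma}
\begin{proof}
Embed $\sA$ in $\OO_\Pi(-k)$.
For a general $g\in\Aut(\Pi)$, the support of $\OO_\Pi(-k)/g^*\sA$ contains no associated point of $\sB$.
Therefore $H^0(\sB(k))$ injects into $\Hom(g^*\sA,\sB)$.
A presentation of $\sA$ identifies the latter space with the kernel of a matrix depending algebraically on $g$, so its dimension can only increase at $g=1$.
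\end{proof}

The next lemma is a variant of a device used for surfaces; compare \cite[Section~9.4]{HL}.

\begin{lemma}\label{pencil}
Let $X$ be a smooth projective variety with Picard group generated by $\OO(1)$.
Let $\EE_0,\EE_1$ be reflexive $\mu$-semistable sheaves of rank $r$ and degree $c_1$ such that the $\EE_i^\vee(a)$ are globally generated.
There is a flat family $\GG_u$ of $\mu$-semistable sheaves, over an open subset of $\mathbf A^1$ containing $0$ and $1$, such that $\GG_i\subseteq\EE_i$ with quotient of codimension at least two for $i=0,1$.
For general $u$, the sheaf $\GG_u$ is the kernel of a map $\OO(a)^{r+1}\to\OO((r+1)a-c_1)$.
\end{lemma}
\begin{proof}
Outside codimension two, $r+1$ general sections generate $\EE_i^\vee(a)$.
Dualizing and using reflexivity, we obtain $\EE_i=\ker\tau_i$, where $\tau_i:\OO(a)^{r+1}\to\OO((r+1)a-c_1)$ is surjective outside codimension two.
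Let $\GG$ be the kernel of $\tau=(1-u)\tau_0+u\tau_1$ on $X\times\mathbf A^1$.
Both $\GG$ and $\im\tau$ are flat over $\mathbf A^1$.
Thus $\GG_u\subseteq\ker\tau_u$, with equality wherever $\tau_u$ is surjective, and with equality everywhere for general $u$.
Finally, $\mu$-semistability is open.
\end{proof}

\section{Invariant sheaves on flag varieties}
We prove two boundedness results for sheaves with unipotent symmetry.
The second is the main place where characteristic zero is used.

\begin{notation}
In this section and the next, $X=G/P$ is a flag variety of dimension $n$, the group $\rB\subseteq G$ is a Borel subgroup, and $\rU$ is its unipotent radical.
When $X$ has Picard number one, $D=V(x)$ denotes the Schubert divisor, so that $\OO(D)=\OO(1)$.
In that case $\rR$ denotes the unipotent radical of the stabilizer of $D$.
It is a normal subgroup of $\rU$ acting simply transitively on $X\setminus D$.
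\end{notation}

\begin{lemma}\label{purebounded}
Let $\fB$ be a bounded set of invariant subsheaves of a $\rU$-equivariant sheaf $\EE$, and fix $d,m$.
The invariant subsheaves $\KK\subseteq\GG$, with $\GG\in\fB$ and $\GG/\KK$ pure of dimension $d$ and multiplicity at most $m$, form a bounded set.
\end{lemma}
\begin{proof}
The support of $\GG/\KK$ is a union of Schubert varieties, and $\KK$ is the intersection of the kernels of $\GG\to(\GG/\KK)_\eta$ over their generic points $\eta$.
We may therefore assume that the support is a single $X_w$.
Then $\II_{X_w}^m\GG\subseteq\KK$.

The open cell of $X_w$ has an open neighbourhood $\Omega\simeq\rU_w\times Y$ in $X$, where the subgroup $\rU_w\subseteq\rU$ acts on the first factor and $X_w\cap\Omega=\rU_w\times\{y\}$.
By invariance, $(\GG/\KK)|_\Omega$ is pulled back from a quotient of $\GG|_Y\otimes\OO_Y/\mathfrak m_y^m$.
The pairs $(\GG,\KK|_\Omega)$ are thus parametrized by a scheme $T$ of finite type, namely a relative Quot scheme over a finite type part of the $\rU$-fixed locus in $\Quot(\EE)$.
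Extend the universal subsheaf from $\Omega\times T$ to a coherent subsheaf of the universal $\GG$ containing $\II_{X_w}^m\GG$.
The fibers of the quotient form a bounded family of sheaves supported on $X_w$.
Each $\GG/\KK$ is the maximal pure $d$-dimensional quotient of one of them, which proves the lemma.
\end{proof}

\begin{lemma}\label{split}
Suppose that $X$ has Picard number one.
There is a constant $\kappa$ with the following property.
Let $\EE$ be an $\rR$-equivariant torsion-free sheaf of rank $r$, and let $V$ be its space of invariant sections over $X\setminus D$.
There are a basis $v_i$ of $V$ and integers $a_i$ such that
$$
\EE\subseteq\EE^\sharp:=\bigoplus_{i=1}^r\OO(a_iD)v_i
\qquad\text{and}\qquad
\EE^\sharp(-\kappa rD)\subseteq\EE^{\vee\vee}.
$$
If $\KK\subseteq\EE$ is invariant of rank $r$, the same basis can be used for both sheaves, with $\KK^\sharp\subseteq\EE^\sharp$.
\end{lemma}
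\begin{proof}
Away from $D$ we have $\EE=V\otimes\OO$.
Let $A$ be the local ring at the generic point of $D$, and let $L\subseteq V\otimes\kk(X)$ be the stalk of $\EE$ there.
Choose \'etale coordinates $y_1,\ldots,y_n$ at a general point of $D$, with $y=y_1$ defining $D$.
Put $\theta_1=y\,\partial/\partial y$ and $\theta_i=\partial/\partial y_i$ for $i>1$, acting on $V\otimes\kk(X)$ through the second factor.
The lattice $L$ is stable under $\Lie\rR$, which spans the tangent bundle away from $D$.
Hence $\theta_iL\subseteq y^{-\kappa}L$ for a constant $\kappa$ depending only on $X$.

Following \cite{GeLe}, put $L_0=L$ and $L_{j+1}=L_j+\sum_i\theta_iL_j$.
These are $A$-modules with $L_j\subseteq y^{-\kappa j}L$.
They all lie in one lattice of the form $y^{-a}V\otimes A$, so their union $L^\sharp$ is a lattice stable under the $\theta_i$.
The $\theta_i$ act on the $r$-dimensional $\kk(D)$-vector space $L^\sharp/yL^\sharp$.
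The images of the $L_j$ in this space increase strictly until they become stationary.
By Nakayama's lemma, $L^\sharp=L_r\subseteq y^{-\kappa r}L$.

Choose any basis $v_i$ adapted to the filtration $V\cap y^aL^\sharp$ of $V$, and let $a_i$ be maximal with $w_i=y^{-a_i}v_i\in L^\sharp$.
On $L^\sharp/yL^\sharp$, the operator $\theta_1$ is $\kk(D)$-linear and has $w_i$ as an eigenvector with eigenvalue $-a_i$.
The classes of the $w_i$ with a given eigenvalue are independent over $\kk$ and are killed by $\theta_2,\ldots,\theta_n$.
Differentiating a shortest relation shows that they are independent over $\kk(D)$.
Thus the $w_i$ form a basis of $L^\sharp$, which gives both inclusions.
The last assertion holds because $L\mapsto L^\sharp$ preserves inclusions and two filtrations of $V$ have a common adapted basis.
\end{proof}

\begin{prop}\label{hulls}
Suppose that $X$ has Picard number one.
The $\rU$-equivariant reflexive $\mu$-semistable sheaves of given rank and degree form a bounded set.
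They all embed equivariantly in a single $\rU$-equivariant vector bundle $\WW$.
\end{prop}
\begin{proof}
Let $\EE$ be such a sheaf, of rank $r$ and slope $\mu$.
Lemma~\ref{split} gives nonzero maps $\OO(a_i-\kappa r)\to\EE$, so $a_i\leq a:=\lfloor\mu\rfloor+\kappa r$.
Hence $\EE\subseteq V\otimes\OO(aD)$.
Since $\rR$ is normal in $\rU$, the space $V$ is a representation of $\rU$ and this inclusion is equivariant.

Let $J$ be the augmentation ideal in the enveloping algebra $E$ of $\Lie\rU$.
Then $J^rV=0$, so $V$ embeds in the fixed finite-dimensional representation $W=((E/J^r)^*)^{\oplus r}$.
Put $\WW=W\otimes\OO(aD)$.
The subsheaves $V\otimes\OO(aD)$ of $\WW$ form a bounded set.
Since $\EE$ is reflexive, $(V\otimes\OO(aD))/\EE$ is zero or pure of dimension $n-1$, and its multiplicity is fixed.
Now apply Lemma~\ref{purebounded}.
\end{proof}

\begin{lemma}\label{linearize}
A $\rB$-fixed point of a moduli space of semistable sheaves on $X$ is represented by a direct sum of $\rB$-equivariant stable sheaves.
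\end{lemma}
\begin{proof}
As $\rB$ is connected, it fixes the isomorphism class of each stable factor $\FF$.
The pairs consisting of $b\in\rB$ and a lift of $b$ to $\FF$ form an algebraic group $\widetilde\rB$, which is a central extension of $\rB$ by $\mathbf G_m$.
This group is connected and solvable.
The identity character of $\mathbf G_m$ extends to a maximal torus and hence to $\widetilde\rB$.
The kernel of the extended character splits the extension.
\end{proof}

\section{Connectedness on flag varieties}
We prove Theorems~\ref{D} and~\ref{E} by induction on the dimension of the quotient.
We use that the class of a sheaf of dimension at most $d$ is a combination of the $[\OO_{X_w}]$ with $\dim X_w\leq d$, whose top coefficients are those of its cycle class.
An invariant effective $d$-cycle is determined by its class, and we identify it with an effective $d$-class.

\begin{remark}\label{steep}
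We say that a property holds \textbf{for steep classes} if it holds for all $\Phi$-steep classes, for some $\Phi$.
Suppose that, for each effective $d$-class $z$, it holds for $z+\beta$ with $\beta$ any $\Phi_z$-steep class of dimension $d-1$.
Then it holds for steep classes of dimension $d$: let $\Phi(b)$ be the maximum of $\Phi_z(b)$ over those $z$ with coefficients at most $b$.
Moreover, a property of steep classes of dimension $d$ persists after adding any of finitely many fixed classes of dimension at most $d$.
For this, replace $\Phi(b)$ by $\Phi(b+C)+C$ with $C\gg0$.
\end{remark}

\begin{lemma}\label{nonempty}
Let $z$ be an effective $d$-class and $\fB$ a bounded set of torsion-free sheaves of rank greater than $\rk z$.
For steep classes $\beta$ of dimension $d-1$, we have $\Quot^{z+\beta}(\GG)\neq\varnothing$ for all $\GG\in\fB$.
\end{lemma}
\begin{proof}
Successively taking kernels of nonzero maps to sheaves $\OO_{X_w}(a)$, with $a$ bounded, gives $\KK\subseteq\GG$ such that $\GG/\KK$ has $d$-cycle $z$.
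These $\KK$ are nonzero and form a bounded set.
If $d=0$, we are done.
Otherwise $\Quot^{z+\beta-[\GG/\KK]}(\KK)\neq\varnothing$ by induction and Remark~\ref{steep}.
\end{proof}

Together with this lemma, the following proposition proves Theorem~\ref{D}.

\begin{prop}\label{flagconn}
Let $z$ be an effective $d$-class.
Let $\fB$ be a bounded set of invariant subsheaves, of rank greater than $\rk z$, of a $\rU$-equivariant torsion-free sheaf.
For steep classes $\beta$ of dimension $d-1$, the scheme $\Quot^{z+\beta}(\GG)$ is connected for all $\GG\in\fB$.
\end{prop}
\begin{proof}
Let $\Gamma(\GG)$ be the set of invariant $\KK\subseteq\GG$ such that $\GG/\KK$ has $d$-cycle $z$ and is pure of dimension $d$ or zero.
The union of these sets is bounded by Lemma~\ref{purebounded}.
For $\KK\in\Gamma(\GG)$, let $Y(\KK)\subseteq\Quot^{z+\beta}(\GG)$ be the locus of subsheaves of $\KK$.
It is a Quot scheme of $\KK$.
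It is a point if $d=0$, and is nonempty and connected in general by induction, Lemma~\ref{nonempty} and Remark~\ref{steep}.
Every connected component of $\Quot^{z+\beta}(\GG)$ contains a $\rU$-fixed point, and the torsion filtration of the quotient places this point in some $Y(\KK)$.
It remains to join the various $Y(\KK)$.

Call $\KK_0,\KK_1\in\Gamma(\GG)$ \emph{adjacent} if both sheaves $\sA_i=\KK_i/(\KK_0\cap\KK_1)$ have cycle $[X_w]$, for the same $w$.
They are then torsion-free of rank one on $X_w$.
Choose nonzero maps $\sigma_i:\OO_{X_w}(-a)\to\sA_i$, with $a$ bounded.
For $u=[u_0:u_1]\in\PP^1$, let $\GG_u\subseteq\KK_0+\KK_1$ be the preimage of the image of $(u_0\sigma_0,u_1\sigma_1)$.
This is a flat family with one fiber in $\KK_0$ and another in $\KK_1$.
The sheaves $\GG_u$ are bounded, and $\GG/\GG_u$ has $d$-cycle $z$.
By Lemma~\ref{nonempty} and Remark~\ref{steep}, or trivially if $d=0$, each $\GG_u$ contains a subsheaf of class $[\GG]-z-\beta$.
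The relative Quot scheme of such subsheaves is proper over $\PP^1$, so one of its irreducible components surjects onto $\PP^1$.
The image of this component meets both $Y(\KK_0)$ and $Y(\KK_1)$.

We finish by showing that adjacency connects $\Gamma(\GG)$.
An equivariant pure sheaf whose cycle involves $X_w$ has an invariant subsheaf with cycle $[X_w]$.
Indeed, a sufficiently positive twist of the subsheaf killed by $\II_{X_w}$ has a nonzero $\rU$-invariant section.
Now let $\KK_0\neq\KK_1$ belong to $\Gamma(\GG)$, and put $\LL=\KK_0\cap\KK_1$.
Choose a maximal invariant $\KK^-$ with $\LL\subseteq\KK^-\subsetneq\KK_0$ and $\KK_0/\KK^-$ pure of dimension $d$.
By the observation, $\KK_0/\KK^-$ has cycle $[X_w]$ for some $w$.
Since $\KK_0/\LL$ and $\KK_1/\LL$ have the same cycle, there is an invariant $\LL^+$ with $\LL\subseteq\LL^+\subseteq\KK_1$ and $\LL^+/\LL$ of cycle $[X_w]$.
Let $\KK_2$ be the kernel of the map from $\GG$ to the maximal pure $d$-dimensional quotient of $\GG/(\KK^-+\LL^+)$.
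Then $\KK_2\in\Gamma(\GG)$ is adjacent to $\KK_0$, and $e_d(\KK_1/(\KK_1\cap\KK_2))<e_d(\KK_1/\LL)$.
We conclude by induction on this number.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{E}]
By coprimality, every $\mu$-semistable sheaf with the rank and degree of $\EE$ is stable.
Nonemptiness follows from Lemma~\ref{nonempty} and Remark~\ref{steep}.
Let $\fB$ be the bounded set of Proposition~\ref{hulls}.
For $\EE'\in\fB$, let $Y(\EE')\subseteq M_X([\EE]-\beta)$ be the locus of subsheaves of $\EE'$.
For steep $\beta$, all these loci are connected, by Proposition~\ref{flagconn} applied inside $\WW$.
By Lemma~\ref{linearize}, they contain every $\rB$-fixed point, so each connected component meets one of them.

Given $\EE_0,\EE_1\in\fB$, take the family $\GG_u$ of Lemma~\ref{pencil}, with $a$ depending only on $\fB$.
Its general fibers lie in a fixed bounded set.
By Lemma~\ref{nonempty}, they contain subsheaves of class $[\EE]-\beta$.
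As before, an irreducible component of the relative Quot scheme surjects onto the base, and it joins $Y(\EE_0)$ to $Y(\EE_1)$.
\end{proof}

\section{Frames on projective space}
We now treat Quot schemes and moduli of sheaves on $\PP^n$ simultaneously.
The goal is to move an arbitrary point into one of finitely many families parametrized by Hilbert schemes of a linear space.

\begin{notation}
Let $S=\kk[x_0,\ldots,x_n]$, and let $\rB\subseteq\mathrm{PGL}_{n+1}$ be the stabilizer of the subspaces $\langle x_0,\ldots,x_i\rangle$.
Every $\mathrm{SL}_{n+1}$-equivariant bundle is $\rB$-equivariant: it is a sum of twists of $\mathrm{PGL}_{n+1}$-equivariant bundles, and $\OO(1)=\OO(V(x_0))$.
We let $\MM(P)$ denote one of the following spaces.
\begin{enumerate}
\item[(Q)] The Quot scheme of subsheaves with Hilbert polynomial $P\neq0$ of a fixed $\rB$-equivariant torsion-free sheaf $\EE$.
\item[(M)] The moduli space $M(P)$ of semistable sheaves of a fixed rank $r$.
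\end{enumerate}
Fix $d\geq0$, with $d\leq n-1$ in case (Q) and $d\leq n-2$ in case (M).
Write $e=e_d$, and put
$$
\fp=(x_0,\ldots,x_{n-d-2}),\qquad x=x_{n-d-1},\qquad\Pi=V(\fp)\simeq\PP^{d+1},\qquad\Lambda=V(\fp,x)\simeq\PP^d.
$$
Thus $\fp=0$ when $d=n-1$.
Every $\rB$-equivariant sheaf of dimension at most $d$ is supported on $\Lambda$.
\end{notation}

\subsection{Hosts and frames}

\begin{definition}
In case (Q), a \textbf{host} is a nonzero subsheaf $\GG\subseteq\EE$, and a map $s:\GG\to\OO_\Pi(a)$ is \textbf{admissible} if it is nonzero.

In case (M), a \textbf{host} is a torsion-free sheaf $\GG$ of rank $r$ such that, for each nonzero $\GG'\subseteq\GG$, the polynomial
$$
\delta(\GG')=P_{\GG'}/\rk\GG'-P_\GG/r
$$
has degree at most $d$ or has negative leading coefficient.
Let $\fS(\GG)$ be the set of nonzero saturated $\GG'\subseteq\GG$ with $\deg\delta(\GG')\leq d$.
A map $s:\GG\to\OO_\Pi(a)$ is \textbf{admissible} if it is nonzero on every member of $\fS(\GG)$.
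\end{definition}

In case (M), hosts are $\mu$-semistable, and the converse holds when $d=n-2$.
The members of $\fS(\GG)$ have the same slope as $\GG$, so they are bounded when $\GG$ is.
A torsion-free sheaf $\GG$ containing a semistable $\KK$ with $\dim\GG/\KK\leq d$ is a host.

\begin{definition}
Let $s$ be an admissible map on a host $\GG$.
A \textbf{frame} of $s$ is the surjection
$$
\sigma:s^{-1}(\OO_\Pi(-b))\longrightarrow\OO_\Pi(-b)
$$
determined by an inclusion $\OO_\Pi(-b)\subseteq s(\GG)$.
Its \textbf{members} are the sheaves $\sigma^{-1}(\II_{Z/\Pi}(-b))$, for closed subschemes $Z\subsetneq\Pi$.
\end{definition}

The members with a given Hilbert polynomial are parametrized by a Hilbert scheme of $\Pi$, which is connected or empty.
They contain $\ker s$, so in case (M) the next lemma applies to them.

\begin{lemma}\label{stable}
In case (M), fix $C$ and a bounded family of admissible maps $s:\GG\to\OO_\Pi(a)$, and write $\NN=\ker s$.
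Let $\KK\subseteq\GG$ satisfy $\dim\GG/\KK\leq d$ and $e(\NN/(\KK\cap\NN))\leq C$.
If $m=e(\GG/\KK)$ is sufficiently large, then $\KK$ is stable.
\end{lemma}
\begin{proof}
It suffices to test the subsheaves $\GG'\cap\KK$, where $\GG'\subset\GG$ is saturated of rank $0<r'<r$.
If $\GG'\notin\fS(\GG)$, the required inequality holds in a degree greater than $d$.
Otherwise $s(\GG')\neq0$, so $\GG/(\GG'+\NN)$ belongs to a bounded family of sheaves of dimension at most $d$.
Thus $e(\GG/(\GG'+\KK))$ is bounded and $e(\GG'/(\GG'\cap\KK))=m+O(1)$.
The coefficient of $t^d/d!$ in $P_{\GG'\cap\KK}/r'-P_\KK/r$ is therefore $m/r-m/r'+O(1)$, which is negative for $m\gg0$.
\end{proof}

\begin{lemma}\label{general}
In case (M), suppose that $\pi=(\pi_i):\GG\to\bigoplus_i\OO_\Pi(a_i)$ is nonzero on every member of $\fS(\GG)$.
If $a-\max a_i$ is at least the dimension of $\fS(\GG)\subseteq\Quot(\GG)$, then $\sum g_i\pi_i$ is admissible for general forms $g_i$ of degrees $a-a_i$ on $\Pi$.
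\end{lemma}
\begin{proof}
If $\pi_j$ is nonzero on $\GG'$, then the vanishing of $\sum g_i\pi_i$ on $\GG'$ determines $g_j$ from the other forms.
This condition has codimension at least $h^0(\OO_\Pi(a-a_j))>\dim\fS(\GG)$.
\end{proof}

The following proposition is our basic deformation.
It says that a sufficiently negative rank-one quotient of $\KK$ on $\Pi$ can absorb the rest of $\GG/\KK$.

\begin{prop}\label{absorb}
Let $s$ be an admissible map on $\GG$ with kernel $\NN$, and let $\sigma$ be a frame of $s$ with target $\OO_\Pi(-b)$.
Choose $c\geq1$ such that $\NN(c)$ is globally generated.
Suppose that $\KK\subseteq\GG$ satisfies
$$
\dim\GG/\KK\leq d,\qquad\fp^c\NN\subseteq\KK,\qquad\deg s(\KK)\leq-\max\{2c,b\}.
$$
Then $\KK$ is joined to a member of $\sigma$ by a chain of curves in $\Quot(\GG)$, all of whose points contain $\KK\cap\NN$.
\end{prop}
\begin{proof}
Since $\dim\GG/\KK<\dim\Pi$, the sheaf $\sA=\KK/(\KK\cap\NN)\simeq s(\KK)$ is torsion-free of rank one on $\Pi$.
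Suppose that $\sB=\NN/(\KK\cap\NN)$ is nonzero, and let $j<c$ be maximal with $\fp^j\sB\neq0$.
Then $(\fp^j\sB)(2c)$ is a nonzero globally generated sheaf on $\Pi$.
Lemma~\ref{hom} gives a nonzero map $\sA\to\fp^j\sB\subseteq\sB$.
Lemma~\ref{graph} joins $\KK$ to a subsheaf $\KK'$ with $\KK'\cap\NN\supsetneq\KK\cap\NN$ and $s(\KK')\subseteq s(\KK)$.
The hypotheses hold for $\KK'$, so by the ascending chain condition we may assume that $\KK\supseteq\NN$.

Now $\KK$ is determined by the inclusion $\sA\to s(\GG)$.
Every nonzero map $\sA\to s(\GG)$ is injective, so the projective space of these maps parametrizes subsheaves containing $\NN$ with the Hilbert polynomial of $\KK$.
Since $\deg\sA\leq-b$, one of these maps factors through $\OO_\Pi(-b)$, and it gives a member of $\sigma$.
\end{proof}

\subsection{Distraction and projection}

\begin{notation}
For the rest of this section, fix a polynomial $P_1$.
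Let $p$ be a numerical polynomial of degree at most $d$, let $m$ be the coefficient of $t^d/d!$ in $p$, and put $\MM=\MM(P_1-p)$.
The word \textbf{bounded} and the symbol $O(1)$ refer to bounds independent of $p$.

For a $\rB$-invariant ideal $\fa$, let $\YY(\fa)\subseteq\MM$ be the set of points represented by a sheaf $\KK$ for which there is a host $\GG$ with
$$
P_\GG=P_1\qquad\text{and}\qquad\fa\GG\subseteq\KK\subseteq\GG.
$$
We call $\KK\subseteq\GG$ a \textbf{pair} representing the point.
The hosts that occur form a bounded family.
\end{notation}

\begin{lemma}\label{limits}
\leavevmode
\begin{enumerate}
\item Let $\KK$ be a flat family of sheaves representing points of $\MM$, over a smooth pointed curve $(T,0)$.
A family of pairs $\KK\subseteq\GG$ with flat quotient over $T\setminus0$ extends to such a family over $T$.
\item The set $\YY(\fa)$ is closed and $\rB$-invariant, and each of its $\rB$-fixed points is represented by a $\rB$-equivariant pair.
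In case (M), this pair can be taken to be a direct sum of equivariant inclusions $\KK_i\subseteq\GG_i$ with $\KK_i$ stable.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (Q), both assertions follow from the properness of Quot schemes and Borel's fixed point theorem.
Consider case (M).

(i) Over $T\setminus0$ we have $\GG\subseteq\KK^{\vee\vee}$, because $d\leq n-2$.
Extend $\GG$ to the subsheaf of $\KK^{\vee\vee}$ with $T$-flat quotient.
Its fiber $\GG_0$ embeds in the restriction of a reflexive sheaf to a smooth divisor, so it is torsion-free.
The map $\KK_0\to\GG_0$ is generically an isomorphism, hence injective.
Therefore $\GG/\KK$ is flat.

(ii) The set $\YY(\fa)$ is constructible, since the hosts are bounded.
By Langton's theorem, a family of semistable sheaves over a punctured curve has a semistable limit \cite[Theorem~2.B.1]{HL}.
Together with (i), this shows that $\YY(\fa)$ is closed.
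Invariance is clear.
A semistable sheaf degenerates to its associated graded sheaf, so by (i) we may use the polystable representative $\KK=\bigoplus_{i=1}^l\KK_i$ of a fixed point.
The $\KK_i$ are equivariant by Lemma~\ref{linearize}.
The possible hosts form a nonempty closed subset of a Quot scheme of $\KK^{\vee\vee}/\KK$.
Take a fixed point in this subset for $\rB\times\mathbf G_m^l$, where the torus scales the summands.
\end{proof}

The next proof uses the distractions of \cite{Har,BCR}.
The relation between generic projections and elimination orders that it exploits is familiar from the theory of generic initial ideals; see \cite{CS}.

\begin{prop}\label{flatten}
There is a bounded integer $c\geq1$ such that every connected component of $\MM$ that meets $\YY(0)$ also meets $\YY(\fp^c)$.
\end{prop}
\begin{proof}
Put $\fa_i=(x_0,\ldots,x_{i-1})$, so that $\fa_0=0$ and $\fa_{n-d-1}=\fp$.
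Suppose that a component meets $\YY(\fa_i^c)$, where $i\leq n-d-2$.
We show that it meets $\YY(\fa_{i+1}^{c+c'})$ for a bounded $c'$.
By Lemma~\ref{limits}, we may start from an equivariant pair $\KK\subseteq\GG$.

The module of twisted sections of a torus-equivariant torsion-free sheaf is, after a shift of degrees, a submodule $F=\bigoplus_\alpha F_\alpha\boldsymbol x^\alpha$ of $V\otimes S$.
Here $V$ is a vector space, and the subspaces $F_\alpha\subseteq V$ increase with $\alpha\in\mathbf N^{n+1}$.
Write $K\subseteq G$ for the modules of our pair.
In case (Q), regard them as submodules of the fixed module $E$ of $\EE$, and choose $j_0$ such that $E$ is generated by elements all of whose exponents are at most $j_0$.
In case (M), put $j_0=0$.
The variables $x_i$ and $x_{i+1}$ vanish on $\Lambda$.
Hence there is $j_1>j_0$, not necessarily bounded, such that $K_\alpha=G_\alpha$ whenever $\alpha_i\geq j_1$ or $\alpha_{i+1}\geq j_1$.

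For $k\in\{i,i+1\}$ and $j_0\leq j<j_1$, choose linear forms $\ell_{kj}$ in $x_i,\ldots,x_n$.
Put $\ell_{kj}=x_k$ in all other cases.
Impose the open condition that any choice of one $\ell_{kj}$ for each $k$ gives a basis of $S_1$, and define
$$
D(\boldsymbol x^\alpha)=\prod_{k=0}^n\prod_{j=0}^{\alpha_k-1}\ell_{kj},\qquad D(F)=\bigoplus_\alpha F_\alpha D(\boldsymbol x^\alpha).
$$
The space $S_1D(\boldsymbol x^\alpha)$ is spanned by the $D(x_k\boldsymbol x^\alpha)$.
Thus the $D(\boldsymbol x^\alpha)$ form a basis of $S$, and $D(F)$ is a submodule with the Hilbert function of $F$.
In case (Q), the choice of $j_0$ gives $D(E)\subseteq E$, and hence $D(E)=E$.
The parameter space is irreducible and contains the choice $\ell_{kj}=x_k$.
For general forms, $D(K)\subseteq D(G)$ therefore defines a pair in the same component of $\MM$.

The module $D(G)/D(K)$ is killed by $\fa_i^c$, since $D$ commutes with multiplication by $x_0,\ldots,x_{i-1}$.
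It is also killed by $g=D(x_i^{j_1})$ and $h=D(x_{i+1}^{j_1})$.
Indeed, if $\alpha_i<j_1$, then $gD(\boldsymbol x^\alpha)$ is a multiple of $D(\boldsymbol x^{\alpha'})$, where $\alpha'$ is obtained by raising $\alpha_i$ to $j_1$; the same argument applies to $h$.

Apply the element $x_{i+1}\mapsto x_{i+1}+x_i$ of $\rB$.
Up to scalars, $g$ and $h$ become
$$
g=x_i^{j_0}\prod_j(x_i-y_j),\qquad h=(x_i+x_{i+1})^{j_0}\prod_j(x_i-z_j),
$$
where the $y_j$ and $z_j$ are general linear forms in $S'=\kk[x_{i+1},\ldots,x_n]$.
Any $n-i$ differences $y_j-z_{j'}$ involving distinct forms are linearly independent.
Consequently, at every point of $\Proj S'$, the greatest common divisor of $g$ and $h$ as polynomials in $x_i$ has degree at most $c'=2j_0+n$.
By Nakayama's lemma, the finite $S'$-module $S'[x_i]/(g,h)$ is generated in high degrees by $1,x_i,\ldots,x_i^{c'-1}$.
The leading forms of $(g,h)$ with respect to $x_i$ thus include $x_i^{c'}S'_k$ for $k\gg0$, as well as a power of $x_i$.

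Finally, apply $x_i\mapsto u^{-1}x_i$ and let $u\to0$.
Take the flat limit in case (Q) and a semistable limit in case (M), and extend the host by Lemma~\ref{limits}.
By flatness, the limiting quotient is killed by $\fa_i^c$ and by the leading forms above.
As a sheaf, it is therefore killed by $x_i^{c'}$, and hence by $\fa_{i+1}^{c+c'}$.
\end{proof}

\subsection{Reduction to finitely many frames}
Fix $c$ as in Proposition~\ref{flatten}.
If $\FF$ has dimension at most $d$ and is killed by $\fp^c$, its $\fp$-adic filtration gives
\begin{equation}\label{layers}
e(\FF)\leq O(1)\cdot e(\FF/\fp\FF).
\end{equation}
Let $\rR\subseteq\rB$ be the group of substitutions $x_j\mapsto x_j+b_jx$ for $j\geq n-d$.
It acts simply transitively on $\Pi\setminus\Lambda$.

\begin{lemma}\label{arms}
Let $\KK\subseteq\GG$ be an inclusion of $\rR$-equivariant sheaves, with $\GG$ in a bounded family and $\GG/\KK$ supported on $\Lambda$.
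There is a map $\pi:\GG\to\bigoplus_{i=1}^\rho\OO_\Pi(a_i)$, with $\rho$ and the $a_i$ bounded and with cokernel supported on $\Lambda$, and there are integers $k_i\geq0$, such that
$$
\pi(\KK)\subseteq\bigoplus_ix^{k_i}\OO_\Pi(a_i-k_i),\qquad\sum_ik_i=e(\GG/(\KK+\fp\GG))+O(1).
$$
\end{lemma}
\begin{proof}
Let $\overline\GG$ be $\GG|_\Pi$ modulo torsion, let $\rho$ be its rank, and let $\overline\KK$ be the image of $\KK$.
Apply Lemma~\ref{split} on $\Pi$.
We take $\pi:\GG\to\overline\GG{}^\sharp$ and define the $k_i$ by the inclusion $\overline\KK{}^\sharp\subseteq\overline\GG{}^\sharp$.
There are nonzero maps $\overline\GG\to\OO_\Pi(a_i)$ and $\OO_\Pi(a_i-\kappa\rho)\to\overline\GG{}^{\vee\vee}$, so the $a_i$ are bounded.
Both $\overline\GG{}^\sharp/\overline\GG$ and $\overline\KK{}^\sharp/\overline\KK$ have length at most $\kappa\rho^2$ at the generic point of $\Lambda$.
The torsion of $\GG|_\Pi$ is bounded, and the formula follows.
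\end{proof}

In case (Q), this lemma will allow us to apply Proposition~\ref{absorb} directly.
In case (M), the resulting deformation might pass through unstable sheaves.
The next two lemmas avoid this.

\begin{lemma}\label{planar}
In case (M), every connected component meeting $\YY(\fp^c)$ contains a point of $\YY(\fp^c)$ represented by an equivariant pair $\KK\subseteq\GG$ with the following property.
There is a subsheaf $\HH\subseteq\GG$, belonging to a bounded family, such that
$$
\fp\HH\subseteq\KK\qquad\text{and}\qquad e(\GG/(\HH+\KK))=O(1).
$$
\end{lemma}
\begin{proof}
Let $\YY$ be the intersection of the component with $\YY(\fp^c)$.
Let $\lambda(u)$ multiply the variables in $\fp$ by $u^{-1}$ and fix the others.
The construction of $\MM$ by geometric invariant theory \cite[Section~4.3]{HL} is compatible with the action of $\mathrm{GL}_{n+1}$, and gives an equivariant embedding $\MM\subseteq\PP(W)$.
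Write $W=\bigoplus W_i$, where $\lambda(u)$ acts on $W_i$ by $u^i$.
Let $w$ be the least weight occurring in a point of $\YY$.
Taking a limit as $u\to0$ shows that $\YY\cap\PP(W_w)\neq\varnothing$.
This set is $\rB$-invariant, because the weights of $\Lie\rB$ are nonpositive.
Choose a $\rB$-fixed point $y$ in it.
Since the limit as $u\to\infty$ selects the greatest weight of a point, we have
\begin{equation}\label{sink}
y'\in\YY\ \text{ and }\ \lim_{u\to\infty}\lambda(u)y'=y\quad\Longrightarrow\quad y'=y.
\end{equation}

Represent $y$ by a direct sum as in Lemma~\ref{limits}.
It suffices to construct $\HH$ in each summand, so from now on $\KK\subseteq\GG$ denotes one summand, with $\KK$ stable.
Put $\QQ=\GG/\KK$.
The action of $\lambda$ grades the modules of twisted sections.
We call this grading the \emph{height}, with the variables in $\fp$ having height one.
Let $\QQ^{\geq j}$ be the subsheaf defined by the sections of height at least $j$.
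Choose generating sections of $\GG$, of bounded number and degree, that are homogeneous for the height.
For every $j$, the sheaf $\QQ^{\geq j}$ is generated by some of their products with monomials of degree less than $c$ in the variables of $\fp$.

The height also gives decompositions $\GG|_\Pi=\bigoplus\overline\GG{}^j$ and $\QQ|_\Pi=\bigoplus\overline\QQ{}^j$, with a bounded number of nonzero summands.
They are $\rR$-equivariant, since $\rR$ commutes with $\lambda$.
Let $C$ be a large constant, and let $j$ be the least height with $e(\overline\QQ{}^j)>C$.
If there is no such height, then $\HH=0$ works by \eqref{layers}.
Otherwise \eqref{layers} bounds $e(\QQ/\QQ^{\geq j})$ in terms of $C$.
Applying Lemma~\ref{arms} to $\overline\GG{}^j$ gives a nonzero map
$$
s:\GG\longrightarrow\overline\GG{}^j\longrightarrow\OO_\Pi(a)\qquad\text{with}\qquad\deg s(\KK)\leq-k,
$$
where $k$ can be made as large as we wish by increasing $C$.

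Put $\NN=\ker s$, so that $\QQ^{\geq j+1}\subseteq\NN/(\KK\cap\NN)$.
Let $\TT$ be the subsheaf of $\QQ^{\geq j+1}$ killed by $\fp$, and put $V=\Hom(s(\KK),\TT)$.
The sheaves $\KK_\varphi$ of Lemma~\ref{graph}, for $\varphi\in V$, form a flat family of distinct subsheaves containing $\fp^c\GG$.
Every $\varphi$ raises heights, so $\lambda(u)\varphi\to0$ as $u\to\infty$.
By openness, all the $\KK_\varphi$ are stable.
Adding back the other summands and applying \eqref{sink}, we find that $\KK_\varphi\simeq\KK$.
Such an isomorphism extends to the common double dual.
Hence the $\KK_\varphi$ lie in one orbit of $\Aut(\GG^{\vee\vee})$ on $\Quot(\GG^{\vee\vee})$.
By Lemma~\ref{hom},
$$
h^0(\TT(i))\leq\dim V\leq\dim\End(\GG^{\vee\vee})\qquad\text{for all }i\leq k.
$$

Filter $\QQ^{\geq j+1}$ by the subsheaves killed by $\fp^i$, for $i\leq c$.
The $i$th graded piece embeds in a sum of a bounded number of copies of $\TT(i-1)$.
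Thus $h^0(\QQ^{\geq j+1}(k-c))$ has a bound independent of $C$.
If $\QQ^{\geq j+1}$ had positive dimension, this number would be at least $k-O(1)$, because the sheaf is generated in bounded degree.
We fix $C$ large enough to exclude this.
Then $\QQ^{\geq j+1}$ has bounded finite length and is supported on $\Lambda$, so it is killed by $x^l$ for a bounded $l$.

Let $\HH\subseteq\GG$ be generated by $x^l$ times the chosen generators of $\QQ^{\geq j}$.
It is bounded, and $\fp\HH\subseteq\KK$.
Both $e(\QQ/\QQ^{\geq j})$ and $e(\QQ^{\geq j}/x^l\QQ^{\geq j})$ are bounded, the latter because the sheaf has a bounded number of generators and is killed by $(\fp^c,x^l)$.
\end{proof}

\begin{lemma}\label{merge}
Let $\KK\subseteq\GG$ be as in Lemma~\ref{planar}, with $m\gg0$.
There are an admissible map $s:\GG\to\OO_\Pi(a)$, with $a$ bounded and kernel $\NN$, and a stable subsheaf $\KK'\subseteq\GG$ in the same component of $\MM$ as $\KK$, such that
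$$
\fp^c\GG\subseteq\KK'\qquad\text{and}\qquad e(\NN/(\KK'\cap\NN))=O(1).
$$
\end{lemma}
\begin{proof}
The sheaf $\fp(\GG/\KK)$ is a quotient of $n-d-1$ copies of $(\GG/(\HH+\KK))(-1)$.
Lemma~\ref{arms} therefore gives $\sum k_i=m+O(1)$.
Let $C$ be a large constant, to be fixed below, and discard the components of $\pi$ with $k_i\leq C$.
We keep the notation $\pi$ and $\rho$ for what remains, and still have $\sum k_i=m+O(1)$.
Put
$$
\VV=\bigoplus_{i=1}^\rho\OO_\Pi(a_i),\qquad\VV'=\bigoplus_{i=1}^\rho x^{k_i}\OO_\Pi(a_i-k_i),\qquad\LL=\KK\cap\ker\pi,\qquad\sA=\pi(\KK)\simeq\KK/\LL.
$$
Additivity of multiplicities gives
\begin{equation}\label{small}
e(\ker\pi/\LL)+e(\VV'/\sA)=m-\sum k_i+e(\VV/\pi(\GG))=O(1).
\end{equation}
For $\GG'\in\fS(\GG)$, the semistability of $\KK$ implies that $e(\GG'/(\GG'\cap\KK))\geq m/r-O(1)$.
By \eqref{small}, the map $\pi$ is nonzero on $\GG'$ when $m\gg0$.
Lemma~\ref{general} gives an admissible $s$, with $a$ bounded, whose kernel $\NN$ contains $\ker\pi$.
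The maps $\pi$ and $s$ lie in bounded families that do not depend on $C$.

At the generic point $\eta$ of $\Lambda$, we have
$x^l\VV_\eta\subseteq\pi(\HH)_\eta+\sA_\eta\subseteq\pi(\HH)_\eta+x^C\VV_\eta$
for a bounded $l$ independent of $C$.
Fix $C>l$ so large that every $(\HH\cap\NN)(k_i-a_i)$ is globally generated.
By Nakayama's lemma, $\pi(\HH)$ has rank $\rho$ on $\Pi$.
Consequently $\pi(\HH\cap\NN)=\pi(\HH)\cap\pi(\NN)$ has rank $\rho-1$, and $\pi(\NN)/\pi(\HH\cap\NN)$ is a bounded sheaf of dimension at most $d$.

Since $\fp\HH\subseteq\LL$, a choice of sections of the sheaves $(\HH\cap\NN)(k_i-a_i)$ defines a map $\psi:\VV'\to\NN/\LL$.
For a general choice, the map $\pi\psi:\VV'\to\pi(\HH\cap\NN)$, from rank $\rho$ to rank $\rho-1$, is surjective outside codimension two in $\Pi$.
Together with \eqref{small}, this shows that $(\NN/\LL)/\psi(\sA)$ has dimension at most $d$ and bounded multiplicity.

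Let $\iota:\sA\simeq\KK/\LL\to\GG/\LL$ be the inclusion.
For all but finitely many $u$, the map $\psi+u\iota:\sA\to\GG/\LL$ is injective, since its composite with $\pi$ is an isomorphism at the generic point of $\Pi$.
The images of these maps define a rational curve in $\Quot(\GG)$ passing through $\KK$ at $u=\infty$.
Let $\KK'$ be its point at $u=0$.
Then $\KK'\supseteq\LL\supseteq\fp^c\GG$ and $\KK'/\LL\supseteq\psi(\sA)$, so $e(\NN/(\KK'\cap\NN))$ is bounded.
By Lemma~\ref{stable}, the sheaf $\KK'$ is stable.
As the curve is irreducible, $\KK$ and $\KK'$ lie in the same component of $\MM$.
\end{proof}

\begin{thm}\label{structure}
There are an integer $m_0$ and finitely many frames, all independent of $p$, with the following properties.
\begin{enumerate}
\item Each is a frame of an admissible map on a $\rB$-equivariant host with Hilbert polynomial $P_1$.
\item If $m\geq m_0$, then the members of each frame with Hilbert polynomial $P_1-p$ form a connected or empty subset of $\MM$.
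Every connected component meeting $\YY(0)$ contains such a member.
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition~\ref{flatten}, a component meeting $\YY(0)$ meets $\YY(\fp^c)$.
In case (Q), take an equivariant pair there.
By \eqref{layers} and Lemma~\ref{arms}, some $s=\pi_i$ has $\deg s(\KK)\leq-\varepsilon m+O(1)$, for a fixed $\varepsilon>0$.
In case (M), take $s$ and $\KK'$ from Lemma~\ref{merge}, and rename $\KK'$ as $\KK$.
Then $e(s(\GG)/s(\KK))=m+O(1)$, so $\deg s(\KK)=-m+O(1)$.

In both cases $s$ is bounded, so we can choose a frame $\sigma$ of $s$ with $b$ bounded.
For $m\gg0$, Proposition~\ref{absorb}, applied with a larger bounded $c$ if necessary, joins $\KK$ to a member of $\sigma$.
In case (M), every sheaf along the way is stable by Lemma~\ref{stable}, as is every member with Hilbert polynomial $P_1-p$ of any frame obtained in this manner.

These frames form a bounded set.
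They correspond to a set $T_0$ of points in a scheme of finite type carrying a flat family of surjections $\sigma$, whose sources are subsheaves of $\EE$ in case (Q).
Choose a point of $T_0$ on each irreducible component of the closure of $T_0$.
For fixed $Z\subsetneq\Pi$, the sheaves $\sigma^{-1}(\II_{Z/\Pi}(-b))$ form a flat family over such a component.
A member of any frame in $T_0$ therefore lies in the same component of $\MM$ as a member of one of the chosen frames.
\end{proof}

\section{Connected components on projective space}
We deduce Theorems~\ref{A}, \ref{B} and~\ref{C} from Theorem~\ref{structure}, and then discuss their hypotheses.

\subsection{Uniform bounds}

\begin{proof}[Proof of Theorems~\ref{A}(i) and~\ref{B}]
Fix a finite set $\mathcal P$ of polynomials and an integer $d\geq-1$, with $d\leq n-1$ in case (Q) and $d\leq n-2$ in case (M).
Consider the components of $\MM(P)$ containing a sheaf $\KK$ that lies in a torsion-free $\GG$ with $P_\GG\in\mathcal P$ and $\dim\GG/\KK\leq d$, where $\GG\subseteq\EE$ in case (Q).
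We claim that their number is bounded independently of $P$.

If $d=-1$, then $P\in\mathcal P$ and the claim is clear.
Let $d\geq0$.
Theorem~\ref{structure} bounds the number of components for which $e_d(\GG/\KK)\geq m_0$.
For the others, Lemma~\ref{limits} allows us to assume that the pair is equivariant.
Let $\GG'/\KK$ be the maximal subsheaf of $\GG/\KK$ of dimension less than $d$.
Then $\GG'$ is invariant, and $\GG/\GG'$ is zero or pure of multiplicity less than $m_0$.
Moreover, $\GG$ is an invariant subsheaf of a fixed sheaf: this is $\EE$ in case (Q), and is provided by Proposition~\ref{hulls}, applied to $\GG^{\vee\vee}$, in case (M).
By Lemma~\ref{purebounded}, the polynomial $P_{\GG'}$ belongs to a finite set independent of $P$.
The claim follows by induction on $d$.

Every component contains a $\rB$-fixed point, represented by an equivariant $\KK$.
In case (Q), let $\GG$ be the saturation of $\KK$ in $\EE$, and take $d=n-1$.
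These saturations are bounded by Lemma~\ref{purebounded}.
In case (M), twist so that $0\leq c_1<r$, let $\GG=\KK^{\vee\vee}$, and take $d=n-2$.
These hulls are bounded by Proposition~\ref{hulls}.
The claim now accounts for all components.
\end{proof}

\subsection{Connectedness}
Fix $d$ and a numerical polynomial $P_0$, and consider only hosts with $\deg(P_\GG-P_0)\leq d$.
Given a frame, let $p$ be $N$-large of degree $d$, with $N\gg0$.
By Lemma~\ref{perturb} and Theorem~\ref{MH}, the members of the frame with Hilbert polynomial $P_0-p$ are parametrized by a nonempty connected Hilbert scheme.
In case (M), they are stable by Lemma~\ref{stable}.
They therefore single out a connected component of $\MM(P_0-p)$.

\begin{definition}
Two frames are \textbf{equivalent} if, for some $N$, they single out the same component of $\MM(P_0-p)$ for all $N$-large $p$ of degree $d$.
\end{definition}

Since Theorem~\ref{structure} involves only finitely many frames, it will suffice to show that these are equivalent.

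\begin{lemma}\label{equiv}
\leavevmode
\begin{enumerate}
\item Let $\GG'\subseteq\GG$ be hosts with $\GG/\GG'$ supported on $\Pi$, and let $s$ be admissible on $\GG$.
Then $s|_{\GG'}$ is admissible, and each of its frames is equivalent to each frame of $s$.
\item Let $\GG$ be a flat family of sheaves over a smooth connected affine curve $T$, consisting of subsheaves of $\EE$ in case (Q).
Let $s:\GG\to\OO_{\Pi\times T}(a)$ be a map whose fibers at $u_0$ and $u_1$ are admissible maps on hosts.
Then the frames of $s_{u_0}$ and $s_{u_1}$ are equivalent.
\item All frames of all admissible maps on a given host are equivalent.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Admissibility is preserved because $\dim\GG/\GG'\leq d<\dim\Pi$.
Put $\NN=\ker s$.
A member $\KK$ of a frame of $s|_{\GG'}$ contains $\NN\cap\GG'$, and hence contains $\fp^c\NN$ for a fixed $c$.
Moreover, $\deg s(\KK)\to-\infty$ as the multiplicity of $p$ grows.
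Now apply Proposition~\ref{absorb}, together with Lemma~\ref{stable} in case (M).

(ii) Choose $\gamma:\OO(-b)\to\GG$ such that $s\gamma$ is nonzero on the fibers at $u_0$ and $u_1$.
Shrink $T$ so that it is nonzero on every fiber.
The sheaf $\GG^\circ=\ker s+\im\gamma$ has a surjection $\sigma:\GG^\circ\to\OO_{\Pi\times T}(-b)$ with $s|_{\GG^\circ}=(s\gamma)\sigma$.
The quotient $\GG/\GG^\circ$ embeds in $\OO_{\Pi\times T}(a)/(s\gamma)$.
It is therefore flat over $T$, with fibers supported on hypersurfaces in $\Pi$.
Thus $\GG^\circ_{u_i}\subseteq\GG_{u_i}$ is a host, and $\sigma_{u_i}$ is a frame of the restriction of $s_{u_i}$.
By (i), it is equivalent to the frames of $s_{u_i}$.
The flat families $\sigma^{-1}(\II_{Z\times T}(-b))$ show that $\sigma_{u_0}$ and $\sigma_{u_1}$ are equivalent.

(iii) Multiplying an admissible map by a nonzero form on $\Pi$ does not change its frames.
We may therefore assume that two given maps $s_0,s_1$ have the same target.
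Apply (ii) to $(1-u)s_0+us_1$.
\end{proof}

In view of (iii), we call two hosts equivalent if they carry equivalent frames.

\begin{proof}[Proof of Theorem~\ref{A}(ii)]
Put $P_0=P_\EE-r'\binom{t+n}{n}$ and $d=\deg p$.
Every host has a nonzero map to some $\OO_\Pi(a)$, so frames exist and the Quot scheme is nonempty.
If $r'=0$, apply Theorem~\ref{structure} with $P_1=P_\EE$.
Then $\YY(0)=\MM$, and the only host with this polynomial is $\EE$.
Lemma~\ref{equiv}(iii) finishes the proof.

If $r'>0$, then $d=n-1$ and $\Pi=\PP^n$.
Apply Theorem~\ref{structure} to the finitely many Hilbert polynomials of invariant saturated subsheaves of rank $q=r-r'$.
This accounts for every component, so it suffices to show that any two subsheaves $\GG_0,\GG_1\subseteq\EE$ of rank $q$ are equivalent.
Choose injections $\iota_i:\OO(-b)^q\to\GG_i$.
By Lemma~\ref{equiv}(i), the host $\GG_i$ is equivalent to $\im\iota_i$.
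The map $(1-u)\iota_0+u\iota_1$ to $\EE$ is injective for $u$ in an open set containing $0$ and $1$.
Apply Lemma~\ref{equiv}(ii) to this family, with $s$ the first projection of $\OO(-b)^q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Here $d=n-2$, the space $\Pi$ is a hyperplane, and the hosts are the $\mu$-semistable sheaves of rank $r$ and degree $c_1$.
Such sheaves exist on $\PP^2$ \cite[Theorem~5.1.3]{HL}, and hence on $\PP^n$, by reflexive pullback under a linear projection.

We first show that two hosts occurring as fibers $\GG_{u_0},\GG_{u_1}$ of a flat family over a smooth connected curve $T$ are equivalent.
We may take $T$ affine.
The sheaf $\GG$ is locally free at the generic point of $\Pi\times\{u_i\}$.
Generators of a twist of $\mathcal Hom(\GG,\OO_{\Pi\times T})$ thus give a map $\pi:\GG\to\OO_{\Pi\times T}(a)^\rho$ that is injective on the vector spaces $\GG_{u_i}\otimes\kk(\Pi)$.
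A nonzero saturated subsheaf of $\GG_{u_i}$ is a subbundle at the generic point of $\Pi$, so $\pi_{u_i}$ is nonzero on it.
By Lemma~\ref{general}, a general combination of the components of $\pi$ is admissible at both $u_0$ and $u_1$, and Lemma~\ref{equiv}(ii) applies.
For a constant family, this argument shows that every host has a frame.
In particular, $M(P_0-p)$ is nonempty.

Apply Theorem~\ref{structure} to the finitely many Hilbert polynomials of the hulls in Proposition~\ref{hulls}.
By Lemma~\ref{linearize}, this accounts for every component.
It remains to show that any two $\rB$-equivariant hosts are equivalent.
Such a host agrees with its double dual outside $\Lambda\subseteq\Pi$.
By Lemma~\ref{equiv}(i), we may therefore assume that the two hosts $\EE_0,\EE_1$ are reflexive.

Lemma~\ref{pencil} and the preceding discussion give equivalent hosts $\GG_0\subseteq\EE_0$ and $\GG_1\subseteq\EE_1$.
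The closure of the $\rB$-orbit of $\GG_i$ in $\Quot(\EE_i)$ contains a fixed point $\GG_i'$.
An irreducible curve joins these two points, so $\GG_i$ is equivalent to $\GG_i'$.
Finally, $\EE_i/\GG_i'$ is supported on $\Lambda$, so $\GG_i'$ is equivalent to $\EE_i$ by Lemma~\ref{equiv}(i).
\end{proof}

\begin{cor}\label{chern}
Fix $n\geq2$, $r$ and $c_1$.
There is an $\varepsilon>0$ with the following property.
Suppose that $c_2\geq1/\varepsilon$, that $|c_j|\leq\varepsilon c_2^{\,j-1}$ for $3\leq j\leq n$, and that the polynomial $P$ given by Riemann--Roch is integer-valued.
Then $M(P)$ is nonempty and connected.
\end{cor}
\begin{proof}
Let $N$ be as in Theorem~\ref{C}, and put $p=P_0-P$ and $d=n-2$.
It suffices to show that $p$ is eventually $N$-large along any sequence with $m=c_2\to\infty$ and $c_j=o(m^{j-1})$ for $j\geq3$.
By Riemann--Roch, for $i\geq1$ the coefficient of $t^{d-i}$ in $p(t-N)$ is $o(m^{i+1})$, and hence $o(m^{2^i})$.
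Expand $p(t-N)$ as in \eqref{macaulay}, so that $m_d=m$.
Comparing coefficients of $t^j$ for $j=d-1,\ldots,0$, we obtain inductively
$$
m_j=\tfrac12m_{j+1}^2+O(m_{j+1})+\sum_{i\geq2}O(m_{j+i}^{i+1})+o(m^{2^{d-j}})\sim\tfrac12m_{j+1}^2.
$$
Here we use that $m_{j+i}$ has order $m^{2^{d-j-i}}$ and that $i+1<2^i$ for $i\geq2$.
Thus eventually $m_0\geq\cdots\geq m_d\geq N$.
\end{proof}

\subsection{The hypotheses}

\begin{remark}\label{optimal}
If $M(P_0-p)$ is nonempty, it contains a subsheaf of one of the hulls in Proposition~\ref{hulls}.
The Hilbert polynomial of a globally generated torsion sheaf is Macaulay; see \cite{Pardue} and \cite[Section~3]{Ram}.
Hence $(p+q)(t+N')$ is Macaulay, where $N'$ is fixed and $q$ belongs to a fixed finite set of polynomials of degree at most $n-2$.
This necessary condition differs from the sufficient condition of Theorem~\ref{C} only by bounded corrections.
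For $n=3$ and large $c_2$, they read $c_3\leq c_2^2+O(c_2)$ and $c_3\leq c_2^2+(1+c_1-2N)c_2$, respectively.
\end{remark}

The last example adapts the construction in \cite[Example~3.1]{Ram}.

\begin{example}\label{cubic}
Let $Y=V(f)\subset\PP^3$ be a smooth cubic surface, and choose quartics $g_1,g_2,g_3$ with no common zero on $Y$.
The cokernel $\EE$ of
$$
(f,g_1,g_2,g_3):\OO(-3)\longrightarrow\OO\oplus\OO(1)^3
$$
is a bundle of rank three.
Consider the open subset of $\Quot(\EE)$ consisting of quotients $\FF$ such that $\OO\to\FF$ is surjective and $H^0(\FF(-1))=0$.
Its points are exactly the sheaves $\OO_Z$ with $Z\subseteq Y$ and $H^0(\OO_Z(-1))=0$.
By Kodaira vanishing, it contains the complete linear system $|L|$ of every ample class $L$ on $Y$.
Each $|L|$ is projective and is open in $\Hilb(Y)$, so it is a connected component of $\Quot(\EE)$.

The number of ample classes of degree $m$ grows like $m^6$.
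Their genera satisfy $0\leq g\leq m^2/6+1$, by the Hodge index theorem.
For a suitable $g$, the scheme $\Quot^{mt+1-g}(\EE)$ therefore has at least a constant times $m^4$ connected components.
For any given $N$, these polynomials are $N$-large when $m\gg0$.
Thus neither part of Theorem~\ref{A} holds for $\EE$.
\end{example}

\end{document}
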